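\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\out}{out}
\newcommand{\PSPACE}{\ensuremath{\mathtt{PSPACE}}}
\newcommand{\ES}{\textsc{EdgeSwitch}}
\newcommand{\OS}{\textsc{OptimalStrategy}}

\title{The Complexity of All-switches Strategy Improvement\\ with One Player and No Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howard's policy iteration is the one-player case of all-switches strategy improvement. Fearnley and Savani proved that, in two-player games, it is \PSPACE-complete to decide whether this algorithm ever switches a given edge, and whether the strategy that it returns uses a given edge. They asked whether the same holds for Markov decision processes. We show that it does, even if all transitions are deterministic and every state has at most two actions, under both the average-reward and the discounted criterion. In particular, Howard's algorithm for finding an optimal mean cycle can carry out any polynomial-space computation on a graph of out-degree two. We deduce \PSPACE-completeness for the total-reward and reachability criteria, and for the bottom-antipodal algorithm on cubes that come from linear programs. The construction also gives a $2^{\Omega(N)}$ lower bound for the average-reward algorithm on $N$-vertex graphs of out-degree two.
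\end{abstract}

\section{Introduction}

Howard's algorithm~\cite{How60} solves a Markov decision process (MDP) by evaluating the current strategy, moving every state to its best action, and repeating. The same scheme, under the name \emph{greedy all-switches strategy improvement}, solves parity, mean-payoff, discounted, and simple stochastic games. Its simplest setting is a \emph{deterministic} MDP, which is just a weighted directed graph. There the average-reward problem is that of finding a reachable cycle of maximum mean weight.

\paragraph{Predicting the algorithm.}
Fearnley and Savani~\cite{FS18} measured the power of strategy improvement by means of two decision problems.

\begin{defi}
The input consists of a game or an MDP, an initial strategy $\sigma$, and an edge $e$. \ES{} asks whether the all-switches run from $\sigma$ ever switches to $e$. \OS{} asks whether the last strategy of that run uses $e$.
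\end{defi}

They proved that both problems are \PSPACE-complete for the four classes of games above. Their construction depends on the opponent, and they observed that the known way of replacing the opponent by chance~\cite{Fea10} does not apply to it. Their first open problem is whether the results extend to MDPs.

\paragraph{Our contribution.}
We show that neither an opponent nor chance is needed. Weights and discount factors are part of the input and are written in binary.

\begin{thm}\label{thm:es}
\ES{} is \PSPACE-complete for Howard's algorithm on deterministic MDPs with at most two actions per state, under both the average-reward and the discounted criterion.
\end{thm}

\begin{thm}\label{thm:os}
\OS{} is \PSPACE-complete in the same two settings.
\end{thm}

If we allow fair coins, then the instances need no large numbers.

\begin{cor}\label{cor:stoch}
Both problems are \PSPACE-complete for total-reward and for average-reward MDPs with at most two actions per state, rewards in $\{0,1\}$, and probabilities in $\{0,\frac12,1\}$. The same holds for simple stochastic games in which the minimizer has no vertices.
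\end{cor}

These statements contain the results of~\cite{FS18} on mean-payoff, discounted, and simple stochastic games. From the remaining result, on the V\"oge--Jurdzi\'nski algorithm for parity games, the opponent cannot be removed unless $\mathtt P=\PSPACE$ (Proposition~\ref{prop:vj}). We also strengthen the result of~\cite{FS18} on unique sink orientations, by making the orientation linear.

\begin{cor}\label{cor:uso}
It is \PSPACE-complete to decide whether \textsc{BottomAntipodal} ever flips a given coordinate, even if the orientation is induced by a linear objective on a polytope that is combinatorially a cube.
\end{cor}

In the deterministic case some large numbers are unavoidable. Howard's algorithm takes polynomial time under the average-reward criterion if the weights are polynomially bounded integers~\cite{ZY26}, and under the discounted criterion if $1/(1-\gamma)$ is polynomially bounded~\cite{HMZ13,Sch16}. This leaves the case of small weights and an arbitrary discount factor $\gamma$. We prove hardness there too, although only by a non-uniform reduction.

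\begin{thm}\label{thm:01}
For deterministic discounted MDPs with at most two actions per state and weights in $\{0,1\}$, both problems are \PSPACE-hard under polynomial-time reductions with polynomial advice.
\end{thm}

Finally, our construction has linear size when it simulates a circuit of constant depth. This gives a lower bound that matches the trivial upper bound $2^N$ up to the constant in the exponent.

\begin{thm}\label{thm:exp}
There is an infinite family of strongly connected graphs with $N$ vertices, out-degree at most two, and $O(N)$-bit weights, on which the average-reward version of Howard's algorithm makes $2^{\Omega(N)}$ iterations from a suitable initial strategy.
\end{thm}

\paragraph{Related work.}
Exponential lower bounds for the all-switches rule were proved by Friedmann~\cite{Fri11} for games and by Fearnley~\cite{Fea10} for stochastic MDPs, and were extended to discounted and reachability MDPs in~\cite{HDJ12,CY23}. For deterministic MDPs the best bound was long the quadratic one of Hansen and Zwick~\cite{HZ10}.

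Besides~\cite{FS18}, the closest work is that of Zhong and Ye~\cite{ZY26}. They recently proved $2^{\Omega(N)}$ lower bounds for deterministic MDPs, with two actions per state under discounting and four under the average-reward criterion. They also proved stretched-exponential bounds for discounted MDPs with bounded weights. Theorem~\ref{thm:exp} reduces their four actions to two. These lower bounds concern the length of the run, and a long run may be easy to predict. We know of no earlier hardness result for \ES{} or \OS{} for Howard's algorithm on any class of MDPs.

For Dantzig's rule, which switches one edge at a time, the corresponding problems are \PSPACE-complete on stochastic MDPs~\cite{FS15}; see also~\cite{APR14,DS15}. In contrast to our results, that rule is strongly polynomial on deterministic discounted MDPs~\cite{PY15}.

We use several earlier ideas. Our timers and lanes descend from Friedmann's deceleration lane~\cite{Fri11}. Two copies of a circuit that feed each other, and negation by means of a lane, appear in~\cite{FS18}. Zhong and Ye~\cite{ZY26} encode a counter in two cycles that alternately overtake each other, and obtain small weights by writing polynomials along paths. Our main new tool is a lane with two slopes, which serves both as a logic gate and as a memory cell, and which needs no opponent to reset it.

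\paragraph{Roadmap.}
Section~\ref{sec:prelim} isolates the few properties of the algorithm that we use. Section~\ref{sec:con} gives the construction, and Section~\ref{sec:strat} describes the strategies that occur in it. Section~\ref{sec:proof} proves the average-reward case of Theorem~\ref{thm:es}, together with Theorem~\ref{thm:exp}. Section~\ref{sec:other} treats \ES{} in the other settings, and Section~\ref{sec:opt} treats \OS. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deterministic MDPs}

We consider finite directed graphs with edge weights $w$, in which each vertex has one or two outgoing edges. A \emph{strategy} $\sigma$ assigns to each vertex $v$ an outgoing edge $\sigma(v)$, which $v$ is said to \emph{use}. The \emph{cycles of $\sigma$} are the cycles formed by these edges. The \emph{play} of an edge $e$ is the infinite walk $e_0,e_1,\dots$ that starts with $e_0=e$ and then follows $\sigma$. We say that $e$ \emph{leads to} the cycle in which its play ends.

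For a discount factor $\gamma\in(0,1)$, put $Q(e)=\sum_{i\ge0}\gamma^iw(e_i)$. For the average-reward criterion, let $\gain(e)$ be the mean weight of the cycle to which $e$ leads. The \emph{bias} satisfies
\[
\bias(e)=w(e)-\gain(e)+\bias(\sigma(u))\qquad\text{for every edge }e=(v,u).
\]
This determines it up to one additive constant for each cycle of $\sigma$. Any of the standard conventions~\cite{Put94} may be used to fix the constants.

\subsection{Strategy improvement}

In one step of Howard's algorithm, every vertex whose unused edge is strictly better than its used edge switches to it. The discounted algorithm compares edges by $Q$. The average-reward, or \emph{gain-bias}, algorithm compares the pairs $(\gain,\bias)$ lexicographically. A common variant~\cite{Put94} makes bias improvements only in steps where no vertex can improve its gain. All of these algorithms terminate and take polynomial time per step, so our decision problems lie in \PSPACE.

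The following definition lets us treat the variants together.

\begin{defi}
Let $e$ and $e'$ leave the same vertex. We say that $e$ \emph{beats} $e'$ under $\sigma$ if $\gain(e)>\gain(e')$, or if both edges lead to the same cycle and $\bias(e)>\bias(e')$. A step from $\sigma$ to $\sigma'$ is \emph{admissible} if $\sigma'$ uses $e$ whenever $e$ beats $e'$ under $\sigma$ and at least one of the following holds:
\begin{itemize}
\item[(A1)] $\gain(e)>\gain(e')$;
\item[(A2)] $\sigma$ already uses $e$;
\item[(A3)] $\sigma$ has only one cycle.
\end{itemize}
An \emph{admissible run} is an infinite sequence of strategies joined by admissible steps.
\end{defi}

Both versions of the gain-bias algorithm produce admissible runs, if we repeat the last strategy forever. We will see in Lemma~\ref{lem:disc} that the discounted algorithm does so too when $\gamma$ is close to~$1$. Every finite sequence of admissible steps extends to an admissible run. Admissibility is unaffected by a positive affine transformation of the weights.

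\begin{lem}\label{lem:cycles}
Suppose that the cycles of $\sigma$ have distinct non-negative means, and that the step from $\sigma$ to $\sigma'$ is admissible. Then every cycle of $\sigma'$ has non-negative weight.
\end{lem}
\begin{proof}
Let $v_0,\dots,v_k=v_0$ be a cycle of $\sigma'$, and evaluate all edges under $\sigma$. By (A2), the edge $\sigma(v_i)$ does not beat $\sigma'(v_i)$. So $\gain(\sigma(v_i))\le\gain(\sigma'(v_i))=\gain(\sigma(v_{i+1}))$. Hence all of these edges have the same gain $g\ge0$, and so they lead to the same cycle. It follows that
\[
\bias(\sigma(v_i))\le\bias(\sigma'(v_i))=w(\sigma'(v_i))-g+\bias(\sigma(v_{i+1})).
\]
Summing over $i$ shows that the cycle has weight at least $kg$.
\end{proof}

\subsection{Circuit iteration problems}\label{sec:circ}

\paragraph{The problem.}
We are given a circuit for a function $f:\{0,1\}^k\to\{0,1\}^k$, a string $y_0$, and an index $z$. We are promised that bit $z$ of $f^t(y_0)$ is either $1$ for all $t\ge2^k$ (a \emph{yes-instance}) or $0$ for all $t\ge0$ (a \emph{no-instance}). Distinguishing these cases is \PSPACE-hard: let $f$ be one step of a space-bounded Turing machine, with halting configurations fixed, and let bit $z$ mark the accepting configurations.

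\paragraph{A counter.}
We need a linear function of the state that grows at every iteration. For this we add a carry-save counter. Let $m\ge\max(k,2)$ be the least even integer in that range. The counter has bits $\alpha_i,\beta_i$ for $0\le i<m$, all initially $0$, and is updated by
\[
\alpha_i'=\alpha_i\oplus\beta_i,\qquad \beta_0'=1,\qquad \beta_{i+1}'=\alpha_i\beta_i\quad(i<m-1).
\]
Let $F:\{0,1\}^n\to\{0,1\}^n$, where $n=k+2m$, apply $f$ to the first $k$ bits and update the counter. Put $x^{(t)}=F^t(y_0,0,\dots,0)$ and $\varphi(x)=\sum_i2^i(\alpha_i+\beta_i)$. We also write $\varphi(x)=\sum_{i=1}^na_ix_i$, where the $a_i$ are non-negative integers.

An update changes $\varphi$ by $1-2^m\alpha_{m-1}\beta_{m-1}$. By induction on $i$, the bit $\beta_i$ equals $1$ exactly at the times $i+h2^i$ with $h\ge1$, and at such a time $\alpha_i=1$ exactly when $h$ is even. So the odd number $\Lambda=2^m+m-1$ satisfies
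\begin{equation}\label{eq:count}
\varphi(x^{(0)})<\varphi(x^{(1)})<\dots<\varphi(x^{(\Lambda)})
\qquad\text{and}\qquad
\varphi(x^{(\Lambda+1)})<\varphi(x^{(\Lambda)}).
\end{equation}

\paragraph{Circuits.}
The \emph{nodes} of our circuit for $F$ are its $n$ inputs and its gates. Every gate is a \textsc{Nor} gate with one or two arguments. Each node $\nu$ has a \emph{rank} $d(\nu)\in\{0,\dots,D\}$. Inputs have rank $0$, and a gate has larger rank than its arguments. For $1\le i\le n$ and $b\in\{0,1\}$ there is an \emph{output gate} $\out(i,b)$ of rank $D$, which is true on $x$ exactly when $F(x)_i=b$. Any circuit of bounded fan-in can be put in this form at the cost of a constant factor in size and depth.

\section{The Construction}\label{sec:con}

\paragraph{Overview.}
The \emph{core} of the graph consists of two identical \emph{modules}, numbered $0$ and $1$. For each string $x$, each module contains a cycle whose mean is a tiny multiple of $\varphi(x)$. Usually the current strategy has just one cycle, which encodes some $x$. The other module reads $x$, computes $F(x)$, and closes its own cycle for $F(x)$. The new cycle has slightly larger gain. Since gain takes precedence over bias, the vertices of the old cycle abandon it, even along very expensive edges. This resets their module, and the two modules exchange roles.

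Much better cycles are available for most of the run. The algorithm misses them because the paths they need are repaired at a rate of one edge per step, and the next reset always comes first.

\paragraph{Parameters.}
We set
\[
T=5D+9,\qquad K=T-3,\qquad L=3T,\qquad U=2L+1,\qquad A=(2n+1)U.
\]
One evaluation of $F$ will take $T$ steps. We first give each edge an integer \emph{coarse weight}. We describe module $j$, and omit the superscript $j$ when no confusion can arise.

\paragraph{The timer.}
The timer has vertices $t_0,\dots,t_K$, and $r=t_0$ is the \emph{root} of the module. Each timer vertex has an \emph{exit} to the other root $r^{1-j}$. The other edge of the root is its \emph{closing edge}, and the other edge of $t_i$, for $i\ge1$, is its \emph{forward edge}. The module also has \emph{junctions} $p_1,\dots,p_n$, and a vertex $o_\nu$ for each gate $\nu$. We write $p_{n+1}=t_K$. The lanes in the table are defined below.

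\begin{center}
\begin{tabular}{l|l|l}
Vertex & Successor & Coarse weight\\\hline
$r=t_0$ & $p_1$ & $0$\\
 & $r^{1-j}$ & $-A$\\\hline
$t_i$, $1\le i\le K$ & $t_{i-1}$ & $0$\\
 & $r^{1-j}$ & $-4A+i$\\\hline
$p_i$, $1\le i\le n$ & head of register lane $(i,b)$, for $b=0,1$ & $0$\\\hline
$o_\nu$ & head of the lane of each argument of $\nu$ & $0$
\end{tabular}
\end{center}

\paragraph{Lanes.}
A lane is specified by a \emph{target} vertex, a \emph{brake} $(v_B,c_B)$, and a \emph{release} $(v_R,c_R)$, where $v_B,v_R$ are vertices and $c_B,c_R$ are integers. It has \emph{lane vertices} $u_0,\dots,u_L$ and \emph{selectors} $q_0,\dots,q_L$. Its \emph{head} is $u_0$, and $u_{L+1}$ denotes its target. For $0\le l\le L$ it has the following edges.

\begin{center}
\begin{tabular}{l|l|l|l}
Vertex & Edge & Successor & Coarse weight\\\hline
$u_l$ & forward & $u_{l+1}$ & $0$\\
 & side & $q_l$ & $0$\\\hline
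$q_l$ & brake & $v_B$ & $c_B-l$\\
 & release & $v_R$ & $c_R+l$
\end{tabular}
\end{center}

When the selectors use their brake edges, it is better to leave the lane early than late. News of a good target then travels back towards the head by only one vertex per step. When they use their release edges, it is better to leave late, and the lane vertices turn forward all at once.

\paragraph{The circuit and the register.}
The module has one lane for each node of the circuit, and two \emph{register lanes} for each bit.

\begin{center}\small
\begin{tabular}{l|l|l|l|l|l}
Lane & Target & $v_B$ & $c_B$ & $v_R$ & $c_R$\\\hline
input $i$ & $t_3$ & $r$ & $-A$ & head of register lane & $-2A+U$\\
 & & & & $(i,1)$ of module $1-j$ & \\\hline
gate $\nu$ & $t_{5d(\nu)+3}$ & $o_\nu$ & $-A$ & $r$ & $-A-U$\\\hline
register $(i,b)$ & $p_{i+1}$ & $r$ & $-A-iU$ & head of the lane of $\out(i,b)$ & $-A+iU$
\end{tabular}
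\end{center}

This completes the core. All of its coarse weights are at most $0$. They are negative on the edges that leave selectors, and at most $-A$ on the edges between the modules.

\paragraph{The watchdog and the monitor.}
The graph $G$ consists of the core, a \emph{watchdog} $\omega_0,\dots,\omega_{2T}$, and a \emph{monitor} $\mu$. The monitor observes bit $z$. The watchdog disables the monitor once the counter overflows, so that we need not analyse the rest of the run. No edge leaves the core.

\begin{center}
\begin{tabular}{l|l|l}
Vertex & Successor & Coarse weight\\\hline
$\omega_0$ & $\omega_{2T}$ & $1$\\
 & $r^1$ & $0$\\\hline
$\omega_i$, $1\le i\le2T$ & $\omega_{i-1}$ (forward) & $0$\\
 & $r^0$ & $i-2T-2$\\\hline
$\mu$ & $\omega_{2T}$ (the edge $e_{\rm no}$) & $0$\\
 & head of the lane of $\out(z,1)$ in module $0$ (the edge $e_{\rm yes}$) & $0$
\end{tabular}
\end{center}

\paragraph{Weights.}
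Let $N_0$ be the number of vertices of $G$ plus two, which leaves room for Section~\ref{sec:opt}. Put $\varepsilon=1/\bigl(4N_0(1+\sum_ia_i)\bigr)$. The weight of an edge is its coarse weight, except that in each module the edge from $p_i$ to register lane $(i,1)$ has weight $\varepsilon a_i$. Multiplying by $1/\varepsilon$ gives integer weights of polynomial bit-length.

The \emph{register cycle} $Z^j(x)$ runs from $r^j$ through the junctions and the lane vertices of the register lanes $(i,x_i)$, and returns along the timer. All register cycles have the same length, and $Z^j(x)$ has weight $\varepsilon\varphi(x)\in[0,1/(4N_0))$. Every other cycle in the core contains a selector or an exit. It therefore has coarse weight at most $-1$, and negative weight.

\section{Strategies}\label{sec:strat}

\paragraph{Levels and heights.}
A strategy, on the core or on $G$, is \emph{regular} if its cycles are register cycles with distinct means. It then has at most one cycle in each module. The root on the cycle of largest mean is the \emph{master}.

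The \emph{level} of a vertex is the coarse weight collected by following the strategy from that vertex until the master is reached. The master has level $0$, and a vertex that never reaches it has level $-\infty$. The \emph{appeal} of an edge $(v,u)$ is its coarse weight plus the level of $u$.

\begin{lem}\label{lem:coarse}
Let $\sigma$ be regular, and let $e$ and $e'$ leave the same vertex. Then $e$ beats $e'$ in each of the following cases.
\begin{enumerate}
\item[(a)] Both edges lead to the same cycle, and the play of $e$ collects more coarse weight than the play of $e'$ up to its first arrival at the root of that cycle.
\item[(b)] The appeal of $e$ is larger than the appeal of $e'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), give bias $0$ to the edge used by the root. If $\pi$ is the part of the play of $e$ up to its arrival at the root, then $\bias(e)=w(\pi)-|\pi|\gain(e)$. The walk $\pi$ has at most $N_0$ edges and repeats none of them. So $w(\pi)$ exceeds the coarse weight of $\pi$ by an amount in $[0,1/4)$, and $|\pi|\gain(e)\in[0,1/4)$. Thus $\bias(e)$ is within $1/4$ of that coarse weight, which is an integer. The same holds for $e'$, and (a) follows. In (b), either (a) applies, or $e'$ leads to a cycle of smaller mean than $e$ does.
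\end{proof}

We will use (b) constantly, in the following form. In an admissible step, a vertex keeps an edge that has strictly larger appeal than its other edge. If there is only one cycle, then it also switches to such an edge.

Module $j$ is \emph{active} in a regular strategy if $r^j$ is the master or uses its exit. In the second case there is only one cycle, and $r^j$ has level $-A$. When we discuss an active module, the \emph{height} of a vertex is its level minus the level of $r^j$, and we shift appeals in the same way. The signs of the coarse weights give:
\begin{equation}\label{eq:neg}
\text{in an active module all heights are at most $0$, and selectors have negative height.}
\end{equation}
For the release edges of input lanes, this uses $-2A+U+L<-A$.

\paragraph{Lanes.}
For a lane in an active module, let $Y$ be the height of the target, let $B$ be $c_B$ plus the height of $v_B$, and let $R$ be $c_R$ plus the height of $v_R$. The edges of $q_l$ then have appeals $B-l$ and $R+l$.

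A lane is \emph{open} if all of $u_0,\dots,u_L$ use their forward edges. Its head then has height $Y$. For $0\le h\le L$, the lane is \emph{$h$-blocked} if all selectors use their brake edges and $u_0,\dots,u_h$ use their side edges. Its head then has height $B$.

\paragraph{Modules.}
A module \emph{stores $x$ with slack $h$} if the following hold, where $x'=F(x)$.
\begin{itemize}
\item The vertices $t_1,\dots,t_K$ use their forward edges.
\item The lane of every node that is true on $x$ is open. The lane of every false node is $h$-blocked.
\item For every false gate $\nu$, the vertex $o_\nu$ uses an edge to a true argument.
\item For every $i$, the junction $p_i$ uses its edge to register lane $(i,x_i')$, this lane is open, and register lane $(i,1-x_i')$ is $h$-blocked.
\end{itemize}
If the module is active, then its timer vertices, its junctions, and the heads of its open lanes have height $0$. The head of a false node has height $-A$, and the head of register lane $(i,1-x'_i)$ has height $-A-iU$. If the root uses its closing edge, then the cycle in the module is the register cycle for $x'$.

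Suppose that $r^j$ uses its exit, and that module $1-j$ contains the master and stores some $y$ with $F(y)=x$. Then input lane $i$ of module $j$ has
\begin{equation}\label{eq:input}
B=-A,\qquad R=-A+U\ \text{ if }x_i=1,\qquad R\le-2A\ \text{ if }x_i=0.
\end{equation}

\paragraph{Putting it all together.}
A \emph{start strategy for $(j,x)$} is a regular strategy on the core in which all of $t^j_0,\dots,t^j_K$ use their exits, and module $1-j$ stores some $y$ with $F(y)=x$, with slack $2T$. Its only cycle is $Z^{1-j}(x)$. Nothing further is assumed about module $j$. Our main technical claim is the following.

\begin{lem}\label{lem:main}
Let $\sigma_1,\sigma_2,\dots$ be an admissible run on the core, where $\sigma_1$ is a start strategy for $(j,x)$. Let $x'=F(x)$, and suppose that $\varphi(x')\ne\varphi(x)$. Put $E=T$ if $\varphi(x')>\varphi(x)$, and $E=2T+1$ otherwise.
\begin{enumerate}
\item For $s\le E$, the strategy $\sigma_s$ is regular, module $1-j$ stores the same string as in $\sigma_1$, and $r^{1-j}$ uses its closing edge.
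\item For $s\le T-1$, the root $r^j$ uses its exit, and in module $j$ the head of every output gate that is false on $x$ has height at most $-A$. For $T-1\le s\le E$, module $j$ stores $x$.
\item If $\varphi(x')<\varphi(x)$, then $r^j$ uses its exit for all $s\le E$.
\item If $\varphi(x')>\varphi(x)$, then $r^j$ is the master in $\sigma_T$, and $\sigma_{T+1}$ is a start strategy for $(1-j,x')$.
\end{enumerate}
\end{lem}

\section{The Proof}\label{sec:proof}

\subsection{Lanes and storage}

\begin{lem}\label{lem:lane}
Consider a lane during an admissible run. Assume that at each time named in a hypothesis below, the strategy is regular and the module of the lane is active. In (c) and (d), assume also that there is only one cycle at these times.
\begin{enumerate}
\item[(a)] If at time $s$ the lane is open and $Y=0$, then it is open at time $s+1$.
\item[(b)] If at time $s$ the lane is $h$-blocked with $h\ge1$, and $B$ is finite with $B\ge R+U$, then it is $(h-1)$-blocked at time $s+1$.
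\item[(c)] If $B\ge R+U$ and $Y<B-L$ at times $s$ and $s+1$, then the lane is $L$-blocked at time $s+2$.
\item[(d)] If $R\ge B+U$ and $Y<R$ at times $s$, $s+1$, and $s+2$, and $Y=0$ at time $s+3$, then $u_L$ uses its side edge at time $s+3$, and the lane is open at time $s+4$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $U>2L$, every selector strictly prefers its brake edge when $B\ge R+U$ and $B$ is finite, and its release edge when $R\ge B+U$ and $R$ is finite.

(a) The forward edges have appeal $0$, and the side edges have negative appeal by~\eqref{eq:neg}.

(b) The selectors do not move. For $l<h$, the side edge of $u_l$ has appeal $B-l$, and its forward edge has appeal $B-l-1$.

(c) The selectors use their brake edges at times $s+1$ and $s+2$. At time $s+1$ the forward edge of $u_l$ has appeal $Y$, or $B-l'$ for some $l'>l$. Both are less than $B-l$.

(d) The selectors use their release edges at times $s+1$, $s+2$, and $s+3$. Since $Y<R+L$ at times $s+1$ and $s+2$, the vertex $u_L$ uses its side edge at times $s+2$ and $s+3$. At these two times, the forward edge of each $u_l$ with $l<L$ has appeal $R+l'$ for some $l'>l$, which exceeds $R+l$. At time $s+3$ the forward edge of $u_L$ has appeal $0$, which exceeds the appeal of its side edge by~\eqref{eq:neg}.
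\end{proof}

Parts (c) and (d) assume nothing about the previous state of the lane. This is why resetting the timer is enough to reset a module.

\begin{lem}\label{lem:hold}
Let $\sigma$ be regular, and let module $j$ store $x$ with slack $h\ge1$. Suppose that either $r^j$ is the master, or $r^j$ uses its exit and module $1-j$ stores some $y$ with $F(y)=x$. After an admissible step, module $j$ stores $x$ with slack $h-1$. If $r^j$ was the master, then it still uses its closing edge.
\end{lem}
\begin{proof}
The forward edges of the timer have appeal $0$, as do the edges used by the junctions, and the closing edge if $r^j$ is the master. The alternatives to all of these edges have negative appeal. For a false gate $\nu$, the vertex $o_\nu$ does not move from a true argument, of height $0$, to a false one, of height $-A$. Open lanes stay open by Lemma~\ref{lem:lane}(a).

It remains to check that $B\ge R+U$ in the blocked lanes, so that Lemma~\ref{lem:lane}(b) applies.
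\begin{itemize}
\item A false input has $B=-A$ and $R\le-2A+U$. This follows from~\eqref{eq:input} if $r^j$ uses its exit. Otherwise it holds because all levels in the core are at most $0$.
\item A false gate has $B=-A$ and $R=-A-U$.
\item A blocked register lane $(i,b)$ has $B=-A-iU$ and $R=-2A+iU$, and we have $A\ge(2i+1)U$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Call a time $s\le2T+1$ \emph{quiet} if $r^j$ uses its exit in all of $\sigma_1,\dots,\sigma_s$. By induction using Lemmas~\ref{lem:cycles} and~\ref{lem:hold}, the following holds at every time $s\le2T+1$ that is quiet or directly follows a quiet time:
\begin{quote}
$(*)$ all cycles of $\sigma_s$ are register cycles, module $1-j$ stores its original string with slack $2T+1-s$, and $r^{1-j}$ uses its closing edge.
\end{quote}
In particular, at a quiet time the only cycle is $Z^{1-j}(x)$, module $j$ is active, and~\eqref{eq:input} holds. From now on, vertices and heights refer to module $j$.

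\paragraph{The timer.}
For $i\ge1$, the exit of $t_i$ has appeal $-3A+i<-2A$ at quiet times. This is better than moving forward and using the exit of $t_{i-1}$ when $i\ge2$, and it is worse than moving forward to a vertex of height $0$. So, by induction, at each quiet time $s$ and for $1\le i\le K$:
\begin{equation}\label{eq:timer}
\text{$t_i$ has height less than $-2A$ if $s\le i$, and uses its forward edge and has height $0$ if $s>i$.}
\end{equation}
The path from $p_1$ reaches a selector or $t_K$ along edges of coarse weight $0$. So $p_1$ has negative height at each quiet time $s\le K$, and $r^j$ keeps its exit, which has appeal $0$. Hence all times up to $K+1=T-2$ are quiet.

\paragraph{The circuit.}
We claim that, for a node of rank $d$ and for $5d+5\le s\le T-1$, the lane of the node is open at time $s$ if the node is true on $x$, and is $(L+1-s)$-blocked otherwise. Moreover, at the quiet times in this range its head has height $0$ or $-A$, respectively.

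We use induction on $d$. For a gate $\nu$, the heads of its arguments have their claimed heights from time $5d$ on. So from time $5d+1$ on, $o_\nu$ points to a true argument and has height $0$ if $\nu$ is false, and it has height $-A$ if $\nu$ is true. Together with~\eqref{eq:input}, this gives the following values from time $5d+1$ on.
\begin{center}
\begin{tabular}{l|l|l|l|l}
 & true input & false input & true gate & false gate\\\hline
$B$ & $-A$ & $-A$ & $-2A$ & $-A$\\
$R$ & $-A+U$ & at most $-2A$ & $-A-U$ & $-A-U$
\end{tabular}
\end{center}
By~\eqref{eq:timer}, we have $Y<-2A$ up to time $5d+3$, and $Y=0$ afterwards. The lane of a true node is therefore open at time $5d+5$ by Lemma~\ref{lem:lane}(d), and stays open by (a). The lane of a false node is $L$-blocked at time $5d+4$ by (c), and afterwards (b) applies. This proves the claim.

In particular, the output gates are correct from time $5D+5=T-4$ on. Before that time their heads have height at most $-A$. Indeed, by~\eqref{eq:neg} every selector of a gate has height at most $-A$. Up to time $5D+3$ the target is lower still, and at time $5D+4$ the vertex $u_L$ uses its side edge.

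\paragraph{The register.}
Put $B_i=-A-iU$. Call the register lanes $(i,x_i')$ \emph{selected}.

At times $s\le T-5$, every register lane $(i,b)$ has $B=B_i$ and $R\le-2A+iU\le B_i-U$. So its selectors have height at most $B_i$. The vertex $t_K$ has height less than $-2A\le B_n-U$. Since the $B_i$ decrease in steps of $U$, the target $p_{i+1}$ has height at most $B_i-U<B_i-L$. By Lemma~\ref{lem:lane}(c), all register lanes are $L$-blocked at time $T-4$.

From time $T-4$ on, the unselected lanes still satisfy $B\ge R+U$. So Lemma~\ref{lem:lane}(b) applies to them, and their heads keep the height $B_i$. The selected lanes now have $R=-A+iU\ge B_i+U$. We follow the next three steps.
\begin{itemize}
\item At time $T-4$ all selectors of the register use their brake edges, so we still have $Y<B-L$ in every register lane. All lane vertices of the register therefore keep their side edges. The selectors of the selected lanes switch to their release edges, and keep them in the next two steps.

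\item At time $T-3=K$ the head of the $i$th selected lane has height $-A+iU>B_i$. So every junction chooses its selected lane. The vertex $t_K$ still has height less than $-2A$, so $u_L$ in the last selected lane keeps its side edge.

\item At time $T-2$ the vertex $t_K$ has height $0$. Let $\Pi$ be the path from $p_1$ to $t_K$ through the junctions and the selected lanes. The selectors attached to $\Pi$ have heights $-A+iU+l$. These lie in $(-A,0)$ and increase strictly along $\Pi$. Since the junctions follow $\Pi$, the play of a forward edge of $\Pi$ either leaves $\Pi$ at a later selector or reaches $t_K$. So every lane vertex on $\Pi$ chooses its forward edge. The junctions stay on $\Pi$, because $B_i<-A$. Finally, the path from $p_1$ still passes through a selector, so $r^j$ keeps its exit.
\end{itemize}
Thus time $T-1$ is quiet, and at time $s=T-1$ module $j$ stores $x$ with slack $L+1-s$.

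\paragraph{Closing the cycle.}
Suppose that a time $s\le2T$ is quiet, and that module $j$ stores $x$ with slack $L+1-s$. By Lemma~\ref{lem:hold}, it stores $x$ with slack $L-s$ at time $s+1$. At time $s$, the play of the closing edge runs once around $Z^j(x')$ and then takes the exit of $r^j$. The gain is the mean of $Z^{1-j}(x)$, which has the same length as $Z^j(x')$. Hence
\[
\bias(\text{closing edge})-\bias(\text{exit})=\varepsilon\bigl(\varphi(x')-\varphi(x)\bigr).
\]
If $\varphi(x')<\varphi(x)$, then $r^j$ keeps its exit. By induction all times up to $2T+1$ are quiet, and the lemma follows in this case.

If $\varphi(x')>\varphi(x)$, then $r^j$ uses its closing edge at time $T$. By $(*)$, the cycles of $\sigma_T$ are $Z^j(x')$ and $Z^{1-j}(x)$, so $\sigma_T$ is regular with master $r^j$. Every timer vertex of module $1-j$ lies on the worse cycle and has an exit to the better one. By (A1), all of them use their exits at time $T+1$. By Lemma~\ref{lem:hold}, module $j$ then stores $x$ with slack $L-T=2T$. By Lemma~\ref{lem:cycles}, the only cycle of $\sigma_{T+1}$ is $Z^j(x')$. So $\sigma_{T+1}$ is a start strategy for $(1-j,x')$.\qed

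\subsection{The whole run}

We define the initial strategy $\sigma^*$ as follows. Module $1$ stores $x^{(0)}$ with slack $L$, and its root uses the closing edge. The timer vertices of module $0$ use their exits. All selectors use their brake edges, and the other choices in the core are arbitrary. A module without its closing edge is acyclic, so this is a start strategy for $(0,x^{(1)})$. Outside the core, $\omega_0$ uses its edge to $r^1$, the other $\omega_i$ use their edges to $r^0$, and $\mu$ uses $e_{\rm no}$.

By Lemma~\ref{lem:main} and~\eqref{eq:count}, every admissible run on the core from $\sigma^*$ passes through \emph{phases} $t=1,\dots,\Lambda$. In phase $t$ the string $x^{(t+1)}$ is computed, by module $0$ if $t$ is odd and by module $1$ if $t$ is even. Each phase before the last consists of $T-1$ strategies with one cycle, followed by one strategy with two cycles. Since $\Lambda$ is odd, the last phase begins with $2T+1$ strategies that have one cycle and master $r^1$.

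\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $F$ be the counter alone, for any even $m\ge2$. It has a circuit of size $O(m)$ and constant depth in which every node feeds an output. The core is then strongly connected. Since $L$ is constant, the core has $\Theta(m)$ vertices. Its scaled weights are integers of absolute value $O(m^22^m)$. The algorithm makes at least $T(\Lambda-1)\ge2^m$ steps.
\end{proof}

\begin{prop}\label{prop:run}
In every admissible run on $G$ from $\sigma^*$, the monitor uses $e_{\rm yes}$ at some time if and only if $(f,y_0,z)$ is a yes-instance. In both cases it uses $e_{\rm no}$ from some time on.
\end{prop}
\begin{proof}
The only cycle of $G$ outside the core is the cycle $\Omega$ through the watchdog. Its mean $1/(2T+1)$ exceeds that of every other cycle. So by (A1), once $\Omega$ is formed it is kept forever, and $\mu$ uses $e_{\rm no}$ from the next time on. Until $\Omega$ is formed, the steps are admissible for the core alone, so the core follows the phases above.

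\emph{The watchdog.} Say that it is in \emph{position} $h$ if $\omega_1,\dots,\omega_h$ use their forward edges and $\omega_{h+1},\dots,\omega_{2T}$ use their edges to $r^0$. Suppose that $h<2T$. By Lemma~\ref{lem:coarse}(a), every $\omega_i$ with $i\ge h+2$ keeps its edge to $r^0$. There are four kinds of step.
\begin{enumerate}
\item[(i)] There is one cycle, the master is $r^1$, and $\omega_0$ points to $r^1$. Then $\omega_0$ has level $0$ and $r^0$ has level $-A$. So $\omega_0$ does not move, and the position becomes $h+1$.
\item[(ii)] There are two cycles, the master is $r^0$, and $\omega_0$ points to $r^1$. The edge used by $\omega_0$ and the forward edges of $\omega_1,\dots,\omega_{h+1}$ lead to the worse cycle. By (A1), the position becomes $0$, and $\omega_0$ switches to $\omega_{2T}$.
\item[(iii)] There is one cycle, the master is $r^0$, and $\omega_0$ points to $\omega_{2T}$. Then $\omega_0$ has level $-1$, while all edges from the watchdog to a root have appeal at most $-2$. So $\omega_0$ does not move, and the position becomes $h+1$.
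\item[(iv)] There are two cycles, the master is $r^1$, and $\omega_0$ points to $\omega_{2T}$. By (A1), $\omega_0$ switches to $r^1$. By Lemma~\ref{lem:coarse}(a), the vertices $\omega_1,\dots,\omega_h$ keep their forward edges. The position becomes $h$ or $h+1$.
\end{enumerate}
By induction, an odd phase before the last consists of $T-1$ steps of kind (i) and one of kind (ii). An even phase consists of $T-1$ steps of kind (iii) and one of kind (iv). There are $2T-1$ steps between consecutive steps of kind (ii), so the position stays below $2T$ until the last phase.

In the last phase, steps of kind (i) bring the position to $2T$ by time $2T+1$ of the phase. At that point all watchdog vertices have level $0$, and the edge $(\omega_0,\omega_{2T})$ has appeal $1$. So the next step forms $\Omega$.

\emph{The monitor.} Consider a time before $\Omega$ is formed. If module $0$ is active, then we measure appeals by its heights. The appeal of $e_{\rm no}$ is then $-2$, except in position $2T$, when it is $A$.

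In a no-instance, $\out(z,1)$ is false on every $x^{(t)}$. By Lemma~\ref{lem:main}, the appeal of $e_{\rm yes}$ is at most $-A$ whenever module $0$ is active. The module is inactive only at steps of kind (iv). It then still stores a string, so the plays of $e_{\rm no}$ and $e_{\rm yes}$ reach $r^0$ with coarse weights $-2$ and $-A$. By Lemma~\ref{lem:coarse}, $e_{\rm no}$ beats $e_{\rm yes}$ in all cases, and $\mu$ never switches.

In a yes-instance, bit $z$ of $x^{(\Lambda+1)}$ is $1$. At time $T-1$ of the last phase, module $0$ stores $x^{(\Lambda)}$, so $e_{\rm yes}$ has appeal $0$. There is one cycle, and the position is at most $2T-2$. So $\mu$ uses $e_{\rm yes}$ at the next time.
\end{proof}

The graph $G$ and the strategy $\sigma^*$ can be built in polynomial time. So Proposition~\ref{prop:run} proves Theorem~\ref{thm:es} for the average-reward criterion.

\section{Other Algorithms}\label{sec:other}

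\paragraph{Discounted MDPs.}
The next lemma is a quantitative form of the standard relation between discounted values, gains, and biases. We allow a perturbation of the weights for later use.

\begin{lem}\label{lem:disc}
Let a graph have $N$ vertices and integer weights $w$ of absolute value at most $W$, where $W\ge1$. Let $w'$ be real weights with $|w'(e)-w(e)|\le\eta=1/(8N^2)$ for all $e$, and let $0<1-\gamma\le1/(32N^3W)$. Then every run of the discounted algorithm with weights $w'$ is admissible for $w$.
\end{lem}
\begin{proof}
Compute $Q$ from $w'$, and compute gains and biases from $w$. It suffices to show that $Q(e)>Q(e')$ whenever $e$ beats $e'$. Put $\delta=1-\gamma$ and $\theta=2NW\delta+\eta\le3/(16N^2)$.

Let $e_0,e_1,\dots$ be the play of $e$, and let $g=\gain(e)$. The partial sums of $w(e_i)-g$ have absolute value at most $2NW$, because complete cycles contribute $0$. By summation by parts, the same bound holds for $\sum_i\gamma^i(w(e_i)-g)$. Hence $|\delta Q(e)-g|\le\theta$. Distinct gains differ by at least $1/N^2>2\theta$, which settles the case $\gain(e)>\gain(e')$.

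Now suppose that $e$ and $e'$ lead to the same cycle. Fix a vertex $v$ on it, put $V=Q(\sigma(v))$, and normalise so that $\bias(\sigma(v))=0$. If the play of $e$ first arrives at $v$ after $h\le N$ edges, then
\[
Q(e)-V=\sum_{i<h}\gamma^i\bigl(w'(e_i)-\delta V\bigr),\qquad
\bias(e)=\sum_{i<h}\bigl(w(e_i)-g\bigr).
\]
Corresponding terms differ by at most $\eta+\theta+2NW\delta=2\theta$. So $Q(e)-V$ is within $3/(8N)$ of $\bias(e)$, and likewise for $e'$. Both biases are integer multiples of the reciprocal of the length of the cycle. If they differ, then they differ by at least $1/N$, and the claim follows.
\end{proof}

Taking $w'=w$ and applying Proposition~\ref{prop:run} completes the proof of Theorem~\ref{thm:es}.

\paragraph{Stochastic MDPs.}
We apply the reduction of Zwick and Paterson~\cite{ZP96} to the discounted instance. Choose $W$ and $1/(1-\gamma)$ to be powers of two, and put $\bar w=(w+W)/(2W)$. Replace each edge $e=(v,u)$ by an action that moves to $u$ with probability $\gamma$, to a goal with probability $(1-\gamma)\bar w(e)$, and otherwise to a sink. These probabilities are dyadic, so an acyclic network of polynomially many fair coins realises them.

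The probability of reaching the goal after taking $e$ is an increasing affine function of $Q(e)$, the same for every edge. So the run is unchanged, and we have a simple stochastic game without a minimizer. Next let the goal pay reward $1$ and move to the sink, and let all other rewards be $0$. The total reward is then the probability of reaching the goal. Under the average-reward criterion the sink is the only recurrent state, all gains are $0$, and the bias is the total reward up to a constant. This proves Corollary~\ref{cor:stoch} for \ES.

\paragraph{Unique sink orientations.}
The standard linear program for the discounted instance~\cite{Put94} maximises $\sum_ew(e)\xi_e$ subject to $\xi\ge0$ and
\[
\sum_{e\text{ leaving }v}\xi_e-\gamma\sum_{e\text{ entering }v}\xi_e=1\qquad\text{for every vertex }v.
\]
Its feasible bases are exactly the strategies, and they are non-degenerate. So the polytope is a combinatorial cube, with one coordinate for each vertex of out-degree two. The reduced cost of an edge $e$ leaving $v$ is $Q(e)-Q(\sigma(v))$.

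The usual lexicographic perturbation of the objective has polynomial bit-length, can be taken smaller than $\eta$, and makes all non-basic reduced costs non-zero. \textsc{BottomAntipodal}~\cite{SS05} flips all improving coordinates at once, so it coincides with Howard's algorithm for the perturbed weights. Lemma~\ref{lem:disc} and Proposition~\ref{prop:run}, applied to the coordinate of $\mu$, give Corollary~\ref{cor:uso}.

\paragraph{Weights in $\{0,1\}$.}
We now prove Theorem~\ref{thm:01} for \ES. Scale and shift the weights of $G$ so that they are integers in $[0,W]$, and let $N$ and $\eta$ be as in Lemma~\ref{lem:disc}. Choose $k_0\ge16$ with $2^{k_0}\ge2W/\eta$. We may take $k_0$ to be a fixed polynomial in the length of the original input.

Put $d=k_0^3$. There are $2^d$ polynomials of degree less than $d$ with coefficients in $\{0,1\}$. The vector of their first $k_0$ Taylor coefficients at $1$ takes at most $(d^{k_0}+1)^{k_0}<2^d$ values. So two of them, suitably ordered, satisfy
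\[
P_1(X)-P_0(X)=(1-X)^kS(X),\qquad k_0\le k<d,\qquad S(1)>0.
\]
This is the classical pigeonhole argument for the Prouhet--Tarry--Escott problem~\cite{BI94}. The pair $(P_0,P_1)$ is our advice, and the rest of the reduction takes polynomial time.

Put $\kappa=(4k)^k/W$. Given a weight $w$, start from the number $\kappa w$. For $a=4k,4k-1,\dots,2k$, subtract $a^k$ if the result is non-negative, and record this choice in a bit $b_a(w)$. Since $(a+1)^k<2a^k$ for $a\ge2k$, the remainder after treating $a$ is less than $a^k$. Hence
\[
\Bigl|\,w-\frac1\kappa\sum_ab_a(w)\,a^k\Bigr|<\frac{(2k)^k}{\kappa}=\frac{W}{2^k}\le\frac\eta2 .
\]
The polynomial
\[
H_w(X)=\sum_{a=2k}^{4k}X^{4kd(a-2k)}\,P_{b_a(w)}(X^a)
\]
has coefficients in $\{0,1\}$ and degree less than $M=4kd(2k+1)$. Moreover,
\[
J_w(X)=\frac{H_w(X)-H_0(X)}{\kappa\,S(1)\,(1-X)^k}
\]
is a polynomial with $J_w(1)=\frac1\kappa\sum_ab_a(w)a^k$. Its degree and the bit-lengths of its coefficients are polynomially bounded. So we can compute a rational $\gamma<1$ of polynomial bit-length such that $|J_w(\gamma)-w|\le\eta$ for every weight $w$ of $G$, and $1-\gamma^M\le1/(32N^3W)$.

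Replace each edge of weight $w$ by a path of $M$ edges that carry the coefficients of $H_w$ in order. With discount factor $\gamma$, the algorithm behaves as it does on $G$ with weights $H_w(\gamma)$ and discount factor $\gamma^M$. These weights are a positive affine image of the weights $J_w(\gamma)$. By Lemma~\ref{lem:disc} the run is admissible for $G$, and Proposition~\ref{prop:run} applies.

\paragraph{Parity games.}
For completeness, we show why Theorem~\ref{thm:es} has no analogue for the discrete valuation. We make no claim of novelty for this observation.

\begin{prop}\label{prop:vj}
If the improving player owns all $N$ vertices of a parity game, then the greedy all-switches algorithm of V\"oge and Jurdzi\'nski makes $O(N^3)$ steps.
\end{prop}
\begin{proof}
We use the definitions of~\cite[Section~2]{FS18}, in which priorities are distinct. The valuation of a vertex is a triple. It consists of the top priority $p$ on the cycle that is reached, the set of larger priorities on the path to the vertex of priority $p$, and the length of that path. Valuations never decrease, and each step increases at least one of them~\cite{VJ00}. So at most $N^2$ steps change a first component.

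Consider an interval in which no first component changes, and the vertices whose first component is $p$. Give such a vertex $v$, of priority $q$, the weight $c(v)=(-1)^{p+1}$, plus $(N+1)(-2)^q$ if $q>p$. Their valuations at time $s$ are ordered in the same way as the weights $X_s(v)$ of their paths to the vertex of priority $p$. The valuation of that vertex is constant. For every other $v$, greediness and monotonicity give $X_{s+1}(v)\ge c(v)+X_s(u)$ for each successor $u$ with first component $p$. By induction along the paths of the last strategy of the interval, all valuations reach their values under that strategy within $N$ steps. So the interval has at most $N$ steps.
\end{proof}

\section{The optimal strategy result}\label{sec:opt}

Optimal values in an MDP can be computed in polynomial time. So, as in~\cite{FS18}, the hardness of \OS{} has to come from a tie. Two further vertices are enough to record whether the monitor ever moved.

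\begin{center}
\begin{tabular}{l|l|l}
Vertex & Successor & Weight\\\hline
$\mu'$ & $\omega_{2T}$ & $0$\\\hline
$\rho$ & $\mu$ (the edge $f_{\rm no}$) & $0$\\
 & $\mu'$ (the edge $f_{\rm yes}$) & $0$
\end{tabular}
\end{center}

Initially $\rho$ uses $f_{\rm no}$. The new vertices lie on no cycle and cannot be reached from $G$, so Proposition~\ref{prop:run} still holds. Under either criterion, $f_{\rm yes}$ compares with $f_{\rm no}$ exactly as $e_{\rm no}$ compares with the edge that $\mu$ currently uses. In particular, the two edges of $\rho$ are tied whenever $\mu$ uses $e_{\rm no}$, and Howard's algorithm does not switch on a tie.

In a no-instance, $\mu$ always uses $e_{\rm no}$, so the final strategy uses $f_{\rm no}$. In a yes-instance, there is a last time at which $\mu$ uses $e_{\rm yes}$. In the following step $\mu$ switches to $e_{\rm no}$, and the same strict comparison makes $\rho$ choose $f_{\rm yes}$. The edges of $\rho$ are tied from then on, so the final strategy uses $f_{\rm yes}$. This proves Theorem~\ref{thm:os}.

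Now apply the transformations of Section~\ref{sec:other} to the enlarged graph. The passage to stochastic MDPs preserves all comparisons, including ties. The passage to weights in $\{0,1\}$ replaces edges of equal weight by identical paths, so the argument above applies to it unchanged. This completes the proofs of Corollary~\ref{cor:stoch} and Theorem~\ref{thm:01}.

\section{Open problems}\label{sec:open}

We have not been able to remove the advice from Theorem~\ref{thm:01}. It would suffice to construct, in time polynomial in $k$, two distinct polynomials of polynomial degree with coefficients in $\{0,1\}$ whose difference is divisible by $(1-X)^k$.

Our construction relies on the simultaneous updates of Howard's algorithm. Some implementations for mean cycles update values in place, or keep only the best cycle and reattach all other vertices to it. Are these variants also \PSPACE-complete to predict? Finally, our methods do not address the question in~\cite{FS18} about Lemke's algorithm and the Cottle--Dantzig algorithm for P-matrix linear complementarity problems.

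\end{document}
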